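\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\e}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\oX}{\overline X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\bP}{\mathbb P}
\newcommand{\bms}{m^{\mathrm{BMS}}}

\begin{document}
\title[Boundary orbits in infinite measure]{Equidistribution of boundary orbits without finiteness of the Bowen--Margulis--Sullivan measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

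\begin{abstract}
Lim and Oh proved that the orbits of a discrete group $\G$ on $\partial\Hn$ are equidistributed with respect to the Patterson--Sullivan measure if the Bowen--Margulis--Sullivan measure is finite. We remove this hypothesis. For every $\G$ of divergence type, equidistribution holds outside a set of radii of density zero, and it holds with no exceptional radii if the critical exponent exceeds $(n-1)/2$. Examples show that the threshold $(n-1)/2$ and the density zero bound are optimal, and that divergence cannot be dropped. The positive results extend to CAT$(-1)$ spaces.

The proof identifies the limits of the orbital counting measure on the space of horospheres. It also gives local mixing of the geodesic flow.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a non-elementary discrete group of isometries of $\Hn$, $n\ge2$, with limit set $\Lambda$ and critical exponent $\de$. Fix $o\in\Hn$ and put
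\[|\g|=d(o,\g o),\qquad N(T)=\#\{\g\in\G:|\g|\le T\}.\]
Let $\{\nu_x\}$ be a Patterson--Sullivan density, that is, a $\G$-invariant conformal density of dimension $\de$ on $\Lambda$, scaled so that $\nu:=\nu_o$ is a probability measure. The group is of \emph{divergence type} if $\sum e^{-\de|\g|}=\infty$, and of \emph{convergence type} otherwise. In the first case the density is unique.

Write $B_T(x)$ for the closed ball of radius $T$ about $x$, and $S_x(\Om)$ for the union of the rays from $x$ to points of $\Om\subset\partial\Hn$. For $x,y\in\Hn$ and $\xi\in\partial\Hn$ consider
\[N_T(\Om_1,\Om_2)=\#\{\g\in\G:\ \g^{-1}y\in S_x(\Om_1)\cap B_T(x),\ \g\xi\in\Om_2\}.\]
When the Bowen--Margulis--Sullivan measure $\bms$ is finite, Lim and Oh \cite{LO} showed that $N_T(\Om_1,\Om_2)\sim\nu_x(\Om_1)\nu_y(\Om_2)e^{\de T}/(\de|\bms|)$. Such groups are of divergence type, and $N(T)\sim e^{\de T}/(\de|\bms|)$ for them. When $\bms$ is infinite, $N(T)=o(e^{\de T})$ \cite{Ro}, and the natural normalization is by $N(T)$ itself.

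A measurable set $E\subset[0,\infty)$ has \emph{density zero} if $\operatorname{Leb}(E\cap[0,R])=o(R)$. We prove the following.

\begin{theorem}\label{main}
Let $\G$ be of divergence type. There is a set $E$ of density zero such that, for all $x,y\in\Hn$ and all Borel sets $\Om_1,\Om_2\subset\partial\Hn$ with $\nu$-null boundaries,
\begin{equation}\label{eq:main}
\lim_{T\to\infty,\ T\notin E}\frac{N_T(\Om_1,\Om_2)}{N(T)}=\nu_x(\Om_1)\,\nu_y(\Om_2),
\end{equation}
uniformly in $\xi\in\partial\Hn$. If $\de>(n-1)/2$, one can take $E=\emptyset$.
\end{theorem}

For any value of $\de$, one can take $E=\emptyset$ if and only if $\limsup N(T+a)/N(T)\le e^{\de a}$ for some $a>0$ (Proposition \ref{criterion}). This covers the case $|\bms|<\infty$.

The next theorem shows that Theorem \ref{main} is sharp in three respects. We write $[p]$ for the unit mass at $p$, and
\[\sigma_{T,\xi}=\frac1{N(T)}\sum_{|\g|\le T}[\g\xi].\]

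\begin{theorem}\label{sharp}
For each $n\ge2$ there is $\de_n>(n-1)/2$ such that the following holds.
\begin{enumerate}
\item Let $0<\de\le(n-1)/2$, and let $\varrho$ be any function with $\varrho(R)=o(R)$. There is a torsion-free discrete $\G<\operatorname{Isom}^+(\Hn)$ of divergence type, with critical exponent $\de$, such that $\sigma_{T,\xi}$ has no limit as $T\to\infty$, for any $\xi$. Every set $E$ for which \eqref{eq:main} holds satisfies $\operatorname{Leb}(E\cap[0,R])\ge\varrho(R)$ for arbitrarily large $R$.
\item Let $0<\de\le\de_n$. There is a torsion-free discrete $\G<\operatorname{Isom}^+(\Hn)$ of convergence type, with critical exponent $\de$, such that for no $\xi$ does $\sigma_{T,\xi}$ converge outside a set of $T$ of density zero.
\end{enumerate}
\end{theorem}

Above the threshold, the only possible obstruction for groups of convergence type is non-uniqueness of the density.

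\begin{theorem}\label{unique}
Let $\G$ be torsion-free with $\de>(n-1)/2$. If the Patterson--Sullivan density is unique up to scaling, then \eqref{eq:main} holds with $E=\emptyset$.
\end{theorem}

Theorem \ref{main} does not depend on constant curvature. Let $\G$ act on a proper CAT$(-1)$ space $X$, and put $\oX=X\cup\partial X$. We say that the \emph{ambient growth is at most $h$} if there are a $\G$-invariant Borel measure $m$ on $X$ and constants $r_0,C_0$ such that
\begin{equation}\label{ambient}
m(B_{r_0}(z))\ge1,\qquad m(B_r(z))\le C_0e^{hr}\quad(r\ge0)
\end{equation}
for every $z$ on a segment $[o,\g o]$, $\g\in\G$. In $\Hn$ the volume gives $h=n-1$. If $\G$ is a subgroup of a convex cocompact group $\G_0$, the counting measure on $\G_0o$ gives $h=\de(\G_0)$. The length spectrum of $\G$ is \emph{non-arithmetic} if the translation lengths generate a dense subgroup of $\R$. This is automatic in $\Hn$ \cite{Ki}.

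\begin{theorem}\label{cat}
Let $\G$ be a non-elementary discrete group of isometries of a proper CAT$(-1)$ space $X$, of divergence type, with $\de<\infty$ and non-arithmetic length spectrum. There is a set $E$ of density zero such that, for all $x,y\in X$ and $f\in C(\oX\times\oX)$,
\begin{equation}\label{eq:cat}
\frac1{N(T)}\sum_{d(x,\g^{-1}y)\le T}f(\g^{-1}y,\g\xi)\longrightarrow\int f\,d(\nu_x\otimes\nu_y)
\end{equation}
as $T\to\infty$, $T\notin E$, uniformly in $\xi\in\oX$. If the ambient growth is at most $h<2\de$, one can take $E=\emptyset$.
\end{theorem}

For finite $\bms$, \eqref{eq:cat} is due to Roblin \cite{Ro} when $\xi\in X$ and to Maucourant \cite[Appendix]{LO} when $\xi\in\partial X$. In infinite measure, counting asymptotics are known for special families, among them abelian covers (Pollicott--Sharp \cite{PS}, Oh--Pan \cite{OP}) and certain Schottky groups with cusps (Vidotto \cite{Vi}). Edwards, Lee and Oh \cite{ELO} derive counting results from local mixing, taken as a hypothesis. The orbital function of geometrically infinite groups is studied by heat kernel and spectral methods in \cite{Bo,Br}. We assume no structure on $\G$, and accordingly we give no closed formula for $N(T)$.

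Here is one concrete case. A finitely generated Kleinian group with limit set $\widehat\C$ satisfies $\sum e^{-2|\g|}=\infty$, by the tameness theorem \cite{Ag,CG} and Canary's ergodicity theorem \cite{Ca}. Hence $\de=2$ and $\nu$ is the spherical measure. Unless the group is a lattice, $\bms$ is infinite. Theorem \ref{main} gives:

\begin{corollary}
Let $\G<\operatorname{PSL}_2(\C)$ be finitely generated and discrete, with limit set $\widehat\C$. Let $\G_R$ be the set of its elements with $|a|^2+|b|^2+|c|^2+|d|^2\le R$. If $\Om\subset\widehat\C$ is a Borel set whose boundary has area zero, then uniformly in $z\in\widehat\C$,
\[\lim_{R\to\infty}\frac1{\#\G_R}\#\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\G_R:\frac{az+b}{cz+d}\in\Om\right\}=\frac1\pi\int_\Om\frac{d\operatorname{Area}(w)}{(1+|w|^2)^2}.\]
\end{corollary}

We also obtain local mixing, in the sense of \cite{OP}, for the geodesic flow $g^T$.

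\begin{corollary}\label{mixing}
Let $\G$ and $E$ be as in Theorem \ref{main}, with $\G$ torsion-free. For $f_1,f_2\in C_c(\mathrm T^1(\G\backslash\Hn))$,
\[\lim_{T\to\infty,\ T\notin E}\frac{e^{\de T}}{\de N(T)}\int f_1\cdot(f_2\circ g^T)\,d\bms=\bms(f_1)\,\bms(f_2).\]
\end{corollary}

The earlier proofs of equidistribution start from mixing, which is not available here. In section 2 we translate the orbital counting measure and study its limits, which are $\G$-invariant measures on $\partial X\times\R$. Their absolutely continuous part is determined by Roblin's ergodicity theorem, so the task is to exclude a singular part. We do this for most $T$ by a stationarity argument, and for all $T$ by a Cauchy--Schwarz inequality when $2\de>h$. Section 3 deduces the counting statements, using Maucourant's observation that the choice of $\xi$ matters for only $O(T)$ group elements. Sections 4 and 5 prove Theorems \ref{unique} and \ref{sharp}.

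The results are modelled on the strong ratio limit property of Markov chains. Orey \cite{Or} proved that property for reversible recurrent chains, Kingman and Orey \cite{KO} gave a criterion like Proposition \ref{criterion}, and Dyson (see \cite{Ch}) found a recurrent chain for which it fails. Theorem \ref{sharp}(1) adapts Dyson's idea. In Theorem \ref{sharp}(2), two parts of the space dominate in turn, as in Kozma's example \cite{Ko}.

\section{Equidistribution on the space of horospheres}

In this section and the next, $X$ is a proper CAT$(-1)$ space and $\G$ is non-elementary and discrete, with $\de<\infty$. We say that $\G$ satisfies (D) if it is of divergence type and has non-arithmetic length spectrum. The letter $C$ denotes constants that may change from line to line.

The Gromov product $(z|w)$ based at $o$ is a continuous function $\oX\times\oX\to[0,\infty]$, infinite exactly on the diagonal of $\partial X$. For some $\kappa$ it satisfies $(z|w)\ge\min\{(z|v),(v|w)\}-\kappa$. A continuous function on $\oX$ takes nearly equal values at $z$ and $w$ when $(z|w)$ is large. The function $\beta_z(x,y)=d(z,x)-d(z,y)$ extends continuously to $z\in\oX$, and $d\nu_x/d\nu(\xi)=e^{-\de\beta_\xi(x,o)}$. For $g\in\G$,
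\begin{equation}\label{ident}
\beta_z(g^{-1}o,o)=|g|-2(z|g^{-1}o),\qquad(gz|go)=|g|-(z|g^{-1}o).
\end{equation}

Let $\G$ act on $\oX\times\R$ by $g(z,t)=(gz,\,t+\beta_z(g^{-1}o,o))$. We call a $\G$-invariant measure $\mu$ on this space \emph{admissible} if
\[N_\mu(t):=\mu(\oX\times(-\infty,t])\]
is finite for all $t$, and we then put
\[u_\mu(t)=e^{-\de t}\int_t^{t+1}N_\mu(s)\,ds.\]
Let $\tau_a\mu$ be the image of $\mu$ under $(z,t)\mapsto(z,t-a)$. The following measures are admissible:
\[\mu_*=\sum_{\g\in\G}[(\g o,|\g|)],\qquad\mu_T=\frac{\tau_T\mu_*}{N(T)},\qquad\lambda=\nu\otimes\de e^{\de t}dt.\]
We have $N_{\mu_T}(t)=N(T+t)/N(T)$ and $N_\lambda(t)=e^{\de t}$, so $u_\lambda$ is constant. Our aim is to prove $\mu_T\to\lambda$.

Define the shadow $\cO_r(g)=\{z\in\oX:(z|go)\ge|g|-r\}$. A boundary point is \emph{conical} if, for some $r$, it lies in infinitely many $\cO_r(g)$. We use the following known facts.

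\begin{theorem}[{\cite[Theorem 1.7, Corollary 1.8, Chapter 2]{Ro}; see also \cite[Theorem 1.7]{CK}}]\label{roblin}
Assume \textup{(D)}. Then the Patterson--Sullivan density is unique, $\nu$-almost every point is conical, and $\G$ acts ergodically on $(\partial X\times\R,\lambda)$.
\end{theorem}

Sullivan's shadow lemma \cite{Su1} extends to all admissible measures.

\begin{lemma}\label{shadow}
There are $r_*,b>0$ such that for all admissible $\mu$, all $r\ge r_*$, $g\in\G$ and $t\in\R$,
\[\tfrac12N_\mu(t-|g|-b)\le\mu(\cO_r(g)\times(-\infty,t])\le N_\mu(t-|g|+2r).\]
In particular $\nu(\cO_r(g))\asymp_re^{-\de|g|}$.
\end{lemma}

\begin{proof}
Put $w=g^{-1}o$ and $A=\{z:(z|w)\le r\}$. By \eqref{ident}, the set $g^{-1}(\cO_r(g)\times(-\infty,t])$ lies between $A\times(-\infty,t-|g|]$ and $A\times(-\infty,t-|g|+2r]$. This gives the upper bound.

Choose hyperbolic $f_1,f_2\in\G$ with no common fixed point, and let $b=\max|f_i|$. By compactness, $\min_i(f_iv|v)\le r_1$ for some $r_1$ and all $v\in\oX$. Pick $f=f_i$ with $(fw|w)\le r_1$. If neither $z$ nor $fz$ lies in $A$, then $(fz|fw)>r-b$ and $(fz|w)>r$, so $(fw|w)>r-b-\kappa$. This is impossible if $r\ge r_*:=r_1+b+\kappa$. Hence $\oX=A\cup f^{-1}A$, and invariance gives $N_\mu(s)\le2\mu(A\times(-\infty,s+b])$. Take $s=t-|g|-b$.
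\end{proof}

Let $\G_k=\{g:k-1<|g|\le k\}$. If $g,g'\in\G_k$ have intersecting $r$-shadows, then $d(go,g'o)\le2(1+r+\kappa)$. Hence
\begin{equation}\label{overlap}
\text{each point of $\oX$ lies in at most $M_r$ of the sets }\cO_r(g),\ g\in\G_k,
\end{equation}
where $M_r=N(2+2r+2\kappa)$.

\begin{lemma}\label{growth}
For $0<s<\de$ there is $C_s$ such that $N_\mu(t-a)\le C_se^{-sa}N_\mu(t)$ for all admissible $\mu$, all $t$ and all $a\ge0$. In particular $N(T)\ge C_s^{-1}e^{sT}$.
\end{lemma}

\begin{proof}
Lemma \ref{shadow} and \eqref{overlap} give $\#\G_k\cdot N_\mu(t-k-b)\le2M_{r_*}N_\mu(t)$. As $s<\de$, some $k$ has $\#\G_k\ge2M_{r_*}e^{s(k+b)}$. Iterate with this $k$.
\end{proof}

We give the admissible measures the vague topology. By Lemma \ref{growth}, no mass escapes to $t=-\infty$. So they form a closed subset of the Polish space of Radon measures, and convergence may be tested on bounded continuous functions that vanish for large $t$. In particular $u_\mu(t)$ is continuous in $\mu$. A family is relatively compact if $N_\mu(k)$ is bounded on it for each integer $k$. Every limit point of $\mu_T$, $T\to\infty$, is carried by $\partial X\times\R$.

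Call $\mu$ \emph{singular} if it is carried by $Z\times\R$ for a $\nu$-null Borel set $Z\subset\partial X$.

\begin{lemma}\label{decomp}
Assume \textup{(D)}. Every admissible $\mu$ on $\partial X\times\R$ has the form $c\lambda+\mu^s$, with $c\ge0$ and $\mu^s$ admissible and singular.
\end{lemma}

\begin{proof}
Project a finite measure equivalent to $\mu$ to $\partial X$, and let $Z$ be a $\nu$-null set carrying the singular part of the projection. Replacing $Z$ by $\G Z$, we may assume it is invariant. Let $\mu^s$ be the restriction of $\mu$ to $Z\times\R$. Then $\mu-\mu^s$ is invariant and vanishes on $A\times\R$ whenever $\nu(A)=0$. Its convolution in $t$ with any $0\le\varphi\in C_c(\R)$ is invariant and absolutely continuous with respect to $\lambda$, so it is a multiple of $\lambda$ by ergodicity. Let $\varphi$ run through an approximate identity.
\end{proof}

The coefficient $c=\max\{c':c'\lambda\le\mu\}$ is a Borel function of $\mu$.

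The next proposition detects a singular measure through the function $u_\mu$ alone. It is essential that the measures $p_j$ do not depend on $\mu$.

\begin{proposition}\label{test}
Assume \textup{(D)}. There are $C$ and finitely supported probability measures $p_j$ on $[j,\infty)$ such that, for every admissible $\mu$:
\begin{enumerate}
\item $\int u_\mu(-a)\,dp_j(a)\le CN_\mu(0)$ for all $j$;
\item if $\mu$ is singular, then $\int\min\{u_\mu(-a),1\}\,dp_j(a)\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $r\ge r_*$ so large that the set $\Lambda_r$ of points lying in infinitely many $\cO_r(g)$ has $\nu(\Lambda_r)>0$. Go through the elements with $|g|\ge j$ in order of increasing $|g|$, and keep $g$ if $\cO_r(g)$ misses the shadows kept before. Every $\cO_r(g')$ with $|g'|\ge j$ meets a kept $\cO_r(g)$ with $|g|\le|g'|$, and then $\cO_r(g')\subset\cO_{r+2\kappa}(g)$. So these enlarged shadows cover $\Lambda_r$. By Lemma \ref{shadow} there is a finite set $G_j$ of kept elements with $\sum_{G_j}e^{-\de|g|}\ge c_1$, where $c_1>0$ does not depend on $j$.

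Put $a_g=|g|+b+1$, and let $p_j$ be the normalization of $\sum_{G_j}e^{-\de|g|}[a_g]$. Let $\bar\mu(A)=\mu(A\times(-\infty,0])$. Lemma \ref{shadow} gives
\[e^{-\de|g|}u_\mu(-a_g)\le C\bar\mu(\cO_r(g)),\qquad e^{-\de|g|}\le C\nu(\cO_r(g)).\]
Since the shadows are disjoint, (1) follows. The integral in (2) is at most
\[C\sum_{g\in G_j}\min\{\bar\mu(\cO_r(g)),\nu(\cO_r(g))\}.\]
If $\mu$ is singular and $\e>0$, choose disjoint compact $K_1,K_2\subset\partial X$ with $\bar\mu(K_1^c)<\e$ and $\nu(K_2^c)<\e$. Any two points of $\cO_r(g)$ have Gromov product at least $j-r-\kappa$. So for large $j$ no such shadow meets both $K_1$ and $K_2$, and the sum is at most $2\e$.
\end{proof}

\begin{theorem}\label{density}
Assume \textup{(D)}. There is a set $E$ of density zero such that $\mu_T\to\lambda$ as $T\to\infty$, $T\notin E$.
\end{theorem}

\begin{proof}
For $a\ge0$ and $u_\mu(0)>0$, let $\theta_a\mu$ be the multiple of $\tau_a\mu$ for which $u(0)=1$. Then
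\[u_{\theta_a\mu}(t)=u_\mu(t+a)/u_\mu(a),\]
and the $\theta_a$ form a semigroup of continuous maps of $\mathcal M=\{\mu\text{ admissible}:u_\mu(0)=1\}$. Put $\hat\lambda=\theta_0\lambda$, and consider the probability measures
\[\bP_R=\frac1R\int_0^R[\theta_T\mu_*]\,dT\]
on $\mathcal M$. The function $\de a+\log u_\mu(a)$ is continuous and nonnegative on $\mathcal M$. With $\widetilde N(T)=\int_T^{T+1}N(s)\,ds\ge1$, its $\bP_R$-integral is
\[\frac1R\int_0^R\log\frac{\widetilde N(T+a)}{\widetilde N(T)}\,dT\le\frac aR\log\widetilde N(R+a)\le\de a+o(1).\]
By Markov's inequality, the family $(\bP_R)_{R\ge1}$ is tight.

Let $\bP$ be a limit point as $R\to\infty$. It is invariant under every $\theta_a$, it is concentrated on measures carried by $\partial X\times\R$, and $\int\log u_\mu(a)\,d\bP\le0$. Since $u_{\theta_a\mu}(-a)=1/u_\mu(a)$, the function $\log u_\mu(-a)$ is integrable and
\begin{equation}\label{logmean}
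\int\log u_\mu(-a)\,d\bP(\mu)\ge0\qquad(a\ge0).
\end{equation}
Write $\mu=c(\mu)\hat\lambda+\mu^s$, so that $u_\mu=c(\mu)+u_{\mu^s}$. We have $c(\theta_a\mu)=c(\mu)/u_\mu(a)$, so the set $\mathcal Q=\{c>0\}$ is invariant.

On $\mathcal Q$ put $W_t(\mu)=u_{\mu^s}(t)/c(\mu)$. Then $W_t\circ\theta_a=W_{t+a}$, so the distribution of $W_t$ does not depend on $t$. Hence
\[\int_{\mathcal Q}\min\{W_t,1\}\,d\bP=\int_{\mathcal Q}\int\min\{W_{-a},1\}\,dp_j(a)\,d\bP.\]
The right side tends to $0$, by Proposition \ref{test}(2) and dominated convergence. So for almost every $\mu\in\mathcal Q$ we have $\mu^s=0$, $\mu=\hat\lambda$ and $u_\mu\equiv1$.

It follows that \eqref{logmean} remains true when we integrate over $\mathcal Q^c$ only. Thus the functions $\Phi_j(\mu)=\int\log u_\mu(-a)\,dp_j(a)$ satisfy $\int_{\mathcal Q^c}\Phi_j\,d\bP\ge0$. For $0<\e<1$, the inequality $\log u\le u$ and Proposition \ref{test}(1) give
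\[\Phi_j(\mu)\le C+p_j\{a:u_\mu(-a)\le\e\}\log\e.\]
So $\Phi_j\le C$, and $\Phi_j\to-\infty$ almost everywhere on $\mathcal Q^c$ by Proposition \ref{test}(2). Fatou's lemma now forces $\bP(\mathcal Q^c)=0$.

We have shown that $\bP_R\to[\hat\lambda]$. Fix a metric on $\mathcal M$. Each set $E_k=\{T:\operatorname{dist}(\theta_T\mu_*,\hat\lambda)>1/k\}$ has density zero, and so does $E=\bigcup_k(E_k\cap[R_k,\infty))$ if $R_k$ grows fast enough. Outside $E$ we have $\theta_T\mu_*\to\hat\lambda$. Since $N_\lambda$ is continuous, this implies $\mu_T\to\lambda$.
\end{proof}

For the rest of this section, suppose that \eqref{ambient} holds with $0<h<2\de$. Summing Lemma \ref{growth} over unit intervals, with $h/2<s<\de$, we find $\e_0>0$ such that
\begin{equation}\label{tail}
\int_{t\le t_0-K}e^{h(t_0-t)/2}\,d\mu\le Ce^{-\e_0K}N_\mu(t_0)
\end{equation}
for all admissible $\mu$, all $t_0$ and all $K\ge0$.

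For bounded Borel sets $A,B\subset X$ put $I(A,B)=\sum_\g m(A\cap\g B)$. Choose a Borel function $\chi\ge0$ with $\sum_\g\chi\circ\g=1$, and let $F_A=\sum_\g1_{\g A}$. Unfolding gives $I(A,B)=\int F_AF_B\,\chi\,dm$, and so
\begin{equation}\label{CS}
I(A,B)^2\le I(A,A)\,I(B,B).
\end{equation}

Write $B_R=B_R(o)$. If $q$ is the midpoint of $[o,\g o]$ and $z\in B_R\cap\g B_R$, comparison with $\mathbb H^2$ gives $\cosh d(z,q)\cosh(|\g|/2)\le\cosh R$. Thus $d(z,q)\le R-|\g|/2+\log4$, and
\begin{equation}\label{lens}
m(B_R\cap\g B_R)\le Ce^{h(2R-|\g|)/2}.
\end{equation}
The intersection is empty if $|\g|>2R$. By \eqref{tail} for $\mu_*$,
\begin{equation}\label{diag}
I(B_R,B_R)\le CN(2R).
\end{equation}
In the other direction, let $R_1,R_2\ge r_0$ and $|\g|\le R_1+R_2-2r_0$. Let $p_\g$ be the point of $[o,\g o]$ at distance $\min\{|\g|,R_1-r_0\}$ from $o$. Then
\begin{equation}\label{pg}
B_{r_0}(p_\g)\subset B_{R_1}\cap\g B_{R_2}.
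\end{equation}

The following lemma does not need (D). A monotonicity condition of this kind appears as a hypothesis in \cite{Bo}.

\begin{lemma}\label{mono}
We have $N(T+a)\le Ce^{\de a}N(T)$ for all $T\ge2r_0$ and $a\ge0$. In particular $(\mu_T)_{T\ge2r_0}$ is relatively compact.
\end{lemma}

\begin{proof}
By \eqref{ambient}, \eqref{CS}, \eqref{diag} and \eqref{pg},
\[N(R_1+R_2-2r_0)^2\le C_1N(2R_1)N(2R_2).\]
Put $a_k=2^k(a+4r_0)-4r_0$ and $q_k=N(T+a_k)/(C_1N(T))$. Taking $2R_1=T$ and $2R_2=T+a_{k+1}$ gives $q_k^2\le q_{k+1}$. Hence $\log q_0\le\limsup_k2^{-k}\log q_k\le\de(a+4r_0)$.
\end{proof}

\begin{theorem}\label{all}
Assume \textup{(D)}, and let the ambient growth be at most $h<2\de$. Then $\mu_T\to\lambda$ as $T\to\infty$.
\end{theorem}

\begin{proof}
Let $\mu=\lim\mu_{T_j}=c\lambda+\mu^s$, with $\mu^s$ carried by $Z\times\R$ and $\nu(Z)=0$. Let $F\subset Z$ be compact and nonempty. The closed sets
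\[U_L=\{z\in\oX:\max_{\eta\in F}(z|\eta)\ge L\}\]
are neighborhoods of $F$, and they decrease to $F$. Fix $a,K,L\ge0$. For $T=T_j$ large put
\[R_1=\frac{T-a}2,\qquad R_2=\frac{T+a}2+2r_0,\qquad A=B_{R_1}\cap U_{L-\kappa-r_0}.\]

If $|\g|\le T$ and $\g o\in U_L$, then $(p_\g|\g o)=d(o,p_\g)\ge L$, so $p_\g\in U_{L-\kappa}$. By \eqref{pg}, $B_{r_0}(p_\g)\subset A\cap\g B_{R_2}$. Using \eqref{CS}, \eqref{diag} and Lemma \ref{mono}, we get
\begin{equation}\label{key}
\#\{\g:|\g|\le T,\ \g o\in U_L\}^2\le Ce^{\de a}N(T)\,I(A,A).
\end{equation}

By \eqref{lens} and \eqref{tail}, the terms of $I(A,A)$ with $|\g|<2R_1-K$ contribute at most $Ce^{-\e_0K}N(T)$. Suppose that $|\g|\ge2R_1-K$ and $z\in A\cap\g A$. Then
\[(z|\g o)\ge|\g|-d(z,\g o)\ge R_1-K\ge L\]
for large $T$, so $\g o\in U_{L'}$ with $L'=L-2\kappa-r_0$. Apply \eqref{lens} to these terms, divide \eqref{key} by $N(T)^2$, and let $j\to\infty$. This gives
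\[\mu(F\times(-\infty,0))^2\le Ce^{\de a}\Big(\int_{U_{L'}\times[-a-K,-a]}e^{h(-a-t)/2}\,d\mu+e^{-\e_0K}\Big),\]
with $C$ independent of $a,K,L,F$. Let $L\to\infty$, and then $K\to\infty$. On $F\times\R$ we have $\mu=\mu^s$. So \eqref{tail}, now applied to $\mu^s$, bounds the right side by $Ce^{\de a}N_{\mu^s}(-a)$. Taking the supremum over $F$,
\[\mu^s(\partial X\times(-\infty,0))^2\le Cu_{\mu^s}(-a)\qquad\text{for all }a\ge0.\]
By Proposition \ref{test}(2), the left side vanishes.

For $t>0$, Lemma \ref{mono} shows that $\tau_t\mu$ is a multiple of a limit point of $\mu_{T_j+t}$. The same argument applies to that limit point, so $\mu^s=0$. Now $N_\mu$ is continuous, so $c=\lim N_{\mu_{T_j}}(0)=1$. The theorem follows by relative compactness.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{cat}}

The first lemma is a form of Maucourant's linear recurrence estimate \cite[Appendix]{LO}.

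\begin{lemma}\label{xi}
For each $L$, the number of $\g$ with $|\g|\le T$ and $(\g\xi|\g o)\le L$ is $O_L(T+1)$, uniformly in $\xi\in\oX$. In particular $\sigma_{T,\xi}-\sigma_{T,o}\to0$ weakly.
\end{lemma}

\begin{proof}
By \eqref{ident}, the condition says that $\xi\in\cO_L(\g^{-1})$. Apply \eqref{overlap}, and recall that $N(T)$ grows exponentially.
\end{proof}

\begin{lemma}\label{doubling}
If $T_j\to\infty$ and $\sigma_{T_j,\xi}\to\nu$ for some $\xi$, then $N(T_j)/N(T_j-a)$ is bounded for each $a>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{xi} we may take $\xi=o$. Let $r=r_*+1$ and $|g|\ge a+2r$. Lemma \ref{shadow} for $\mu_*$ gives $\sigma_{T,o}(\cO_r(g))\le N(T-a)/N(T)$. The interior of $\cO_r(g)$ contains $\cO_{r_*}(g)$, which has positive $\nu$-measure.
\end{proof}

We now record both ends of each orbit segment. Put
\[\omega_T=\frac1{N(T)}\sum_{\g\in\G}[(\g o,\g^{-1}o,|\g|-T)],\qquad\omega_\infty=\nu\otimes\nu\otimes\de e^{\de t}dt,\]
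and denote the coordinates by $(\zeta,\eta,t)$. The measure $\omega_T$ is symmetric in $\zeta$ and $\eta$, and its $(\zeta,t)$-marginal is $\mu_T$. For a limit point $\omega$ of $\omega_T$ and $0\le\psi\in C(\oX)$, let $\omega^\psi$ be the $(\zeta,t)$-marginal of $\psi(\eta)\omega$. This measure is admissible. Indeed, for fixed $g$ we have $((g\g)^{-1}o|\g^{-1}o)\ge|\g|-|g|$, so $\psi((g\g)^{-1}o)-\psi(\g^{-1}o)\to0$ as $|\g|\to\infty$.

\begin{proposition}\label{transfer}
Let $T_j\to\infty$.
\begin{enumerate}
\item If \textup{(D)} holds and $\mu_{T_j}\to\lambda$, then $\omega_{T_j}\to\omega_\infty$.
\item If $\omega_{T_j}\to\omega_\infty$, then \eqref{eq:cat} holds along $T_j$, uniformly in $\xi$. If $X=\Hn$, so does \eqref{eq:main}.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The sequence $\omega_{T_j}$ is relatively compact. For a limit point $\omega$ we have $\omega^\psi\le\|\psi\|_\infty\lambda$, so $\omega^\psi=c(\psi)\lambda$ by ergodicity. By symmetry the $(\eta,t)$-marginal of $\omega$ is $\lambda$. Evaluating on $\{t\le0\}$ gives $c(\psi)=\nu(\psi)$. Hence $\omega=\omega_\infty$.

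(2) As $|\g|\to\infty$,
\begin{equation}\label{dist}
\begin{aligned}
d(\g x,y)&=|\g|+\beta_{\g x}(y,o)+\beta_{\g^{-1}o}(x,o)\\
&=|\g|+\beta_{\g o}(y,o)+\beta_{\g^{-1}o}(x,o)+o(1).
\end{aligned}
\end{equation}
The sum in \eqref{eq:cat} has $O(N(T_j))$ terms. By Lemma \ref{xi} and uniform continuity, we may replace $f(\g^{-1}y,\g\xi)$ by $f(\g^{-1}o,\g o)$, with a total error $o(N(T_j))$ that is uniform in $\xi$. The boundary of the region $\{t+\beta_\zeta(y,o)+\beta_\eta(x,o)\le0\}$ is $\omega_\infty$-null. So the left side of \eqref{eq:cat} tends to the integral of $f(\eta,\zeta)$ over this region, which is
\[\iint f(\eta,\zeta)\,e^{-\de\beta_\eta(x,o)}e^{-\de\beta_\zeta(y,o)}\,d\nu(\eta)\,d\nu(\zeta)=\int f\,d(\nu_x\otimes\nu_y).\]

In $\Hn$, the boundary of $S_x(\Om)\cup\Om$ in $\oX$ meets $\partial\Hn$ in $\partial\Om$. So the set $(S_x(\Om_1)\cup\Om_1)\times(S_y(\Om_2)\cup\Om_2)$ has null boundary for $\nu_x\otimes\nu_y$. Approximating its indicator from above and below by continuous functions gives \eqref{eq:main}.
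\end{proof}

\noindent{\bf Proof of Theorems \ref{main} and \ref{cat}.}
Apply Proposition \ref{transfer} to sequences outside the set $E$ of Theorem \ref{density}. If the ambient growth is at most $h<2\de$, use Theorem \ref{all} instead. In $\Hn$ the length spectrum is non-arithmetic and $h=n-1$ is allowed. \qed

\begin{proposition}\label{criterion}
Under \textup{(D)}, the following are equivalent:
\begin{enumerate}
\item \eqref{eq:cat} holds with $E=\emptyset$;
\item $\sigma_{T,\xi}\to\nu$ for some $\xi\in\oX$;
\item $\limsup_{T\to\infty}N(T+a)/N(T)\le e^{\de a}$ for some $a>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The convergence $\mu_T\to\lambda$ implies (1) and (3), and (1) implies (2). Each of (2) and (3) makes $\mu_T$ relatively compact, by Lemma \ref{doubling} in the case of (2). So it suffices to show that a limit point $\mu$ has $\mu^s=0$.

Under (2), $\sigma_{T,o}\to\nu$. The restriction of $\mu$ to $\{t<k\}$ therefore projects to a measure bounded by a multiple of $\nu$, and $\mu^s=0$.

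Under (3), $u_\mu(t+a)\le u_\mu(t)$ for all $t$. The same holds for $\mu^s$, because $u_\lambda$ is constant. As $e^{\de t}u_{\mu^s}(t)$ is nondecreasing, $u_{\mu^s}(t')\ge e^{-\de a}u_{\mu^s}(t)$ whenever $t'\le t$. Proposition \ref{test}(2) gives $u_{\mu^s}\equiv0$.
\end{proof}

\noindent{\bf Proof of Corollary \ref{mixing}.}
Write a unit vector based at $p\in\Hn$ as $v=(v^-,v^+,s)$, where $v^\pm$ are its endpoints and $s=\beta_{v^+}(o,p)$. The flow translates $s$, and $\bms$ lifts to $d\widetilde m=e^{2\de(v^-|v^+)}d\nu(v^-)\,d\nu(v^+)\,ds$. Write $f_i=\sum_\g\varphi_i\circ\g$ with $\varphi_i\in C_c(\mathrm T^1\Hn)$. Extend $\varphi_i$ continuously, with compact support, to $\{(z,z')\in\oX^2:(z|z')<\infty\}\times\R$.

The correlation unfolds to $\sum_\g\int\varphi_1(v)\varphi_2(\g^{-1}g^Tv)\,d\widetilde m$. Substitute $v=(\zeta,\g\eta,s)$ and put $t=|\g|-T$. By \eqref{ident}, the term for $\g$ equals $e^{-\de T}e^{-\de t}$ times
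\[\int\varphi_1(\zeta,\g\eta,s)\,\varphi_2\big(\g^{-1}\zeta,\eta,s-t+2(\g^{-1}o|\eta)\big)\,e^{2\de(\zeta|\g\eta)+2\de(\g^{-1}o|\eta)}\,d\nu(\zeta)\,d\nu(\eta)\,ds.\]
Replace $\g\eta$ by $\g o$ and $\g^{-1}\zeta$ by $\g^{-1}o$. Wherever the old or the new integrand is nonzero, the quantities $s$, $t$, $(\zeta|\g o)$ and $(\g^{-1}o|\eta)$ are bounded. For the old one, this is because the geodesic passes near $o$ and, time $T$ later, near $\g o$. By \eqref{ident}, the replacement changes each of the $O(N(T))$ relevant integrals by $o(1)$, uniformly.

The new sum is $e^{-\de T}N(T)\,\omega_T(\Phi)$ for a continuous compactly supported $\Phi$. Fubini's theorem gives $\omega_\infty(\Phi)=\de\,\widetilde m(\varphi_1)\widetilde m(\varphi_2)$, and Proposition \ref{transfer}(1) finishes the proof. \qed

\section{Proof of Theorem \ref{unique}}

Let $\G$ be a torsion-free discrete group of isometries of $\Hn$ with $\de>(n-1)/2$. By Lemma \ref{mono}, $\omega_T$ is relatively compact. For real $\psi_1,\psi_2\in C_c(\Hn)$ put
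\[Q_T(\psi_1,\psi_2)=\iint\psi_1(x)\psi_2(y)\,\#\{\g:d(\g x,y)\le T\}\,dx\,dy.\]
The next lemma follows the spectral method of \cite{LP}; compare \cite{Br}. We claim no novelty for this step.

\begin{lemma}\label{spectral}
For $a>0$, we have $e^{-\de a}Q_{T+a}(\psi_1,\psi_2)-Q_T(\psi_1,\psi_2)=o(N(T))$.
\end{lemma}

\begin{proof}
By polarization we may take $\psi_1=\psi_2=\psi$. The spectrum of the Laplacian on $\G\backslash\Hn$ lies in $[\de(n-1-\de),\infty)$ \cite{Su2}. Write its points as $s(n-1-s)$, with $s\in[\frac{n-1}2,\de]$ or $\operatorname{Re}s=\frac{n-1}2$. Then $Q_T(\psi,\psi)=\int k_T\,d\varsigma$, where $\varsigma$ is the finite spectral measure of $\sum_\g\psi\circ\g$, and $k_T(s)$ is the integral over $B_T$ of the spherical function $\int e^{-s\beta_\xi(\cdot,o)}d\xi$.

Fix $s_0\in(\frac{n-1}2,\de)$. The standard asymptotics of spherical functions give $k_T(s)\sim c(s)e^{sT}$ uniformly on $[s_0,\de]$, with $c(s)>0$. On the rest of the spectrum, $|k_T(s)|\le k_T(s_0)$. Given $\e>0$, take $s_0$ close enough to $\de$. Then for large $T$,
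\[|e^{-\de a}k_{T+a}-k_T|\le\e k_T+Ce^{s_0T}\]
on the whole spectrum. Integrate this, and note that $Q_T(\psi,\psi)=O(N(T))$ by Lemma \ref{mono}, while $e^{s_0T}=o(N(T))$ by Lemma \ref{growth}.
\end{proof}

\begin{lemma}\label{homog}
Every limit point $\omega$ of $\omega_T$ has the form $\omega_0\otimes\de e^{\de t}dt$, where $\omega_0$ is a probability measure on $\Lambda\times\Lambda$.
\end{lemma}

\begin{proof}
Fix $a>0$ and put $w=e^{-\de a}\tau_a\omega-\omega$. It suffices to show $w=0$. By Lemma \ref{mono}, $|w|\{t\le t_0\}=O(e^{\de t_0})$ as $t_0\to\infty$, so the integrals below converge absolutely. By \eqref{dist} and Lemma \ref{spectral}, for almost every $t_0$,
\[\iint\psi_1(x)\psi_2(y)\,w\{t+\beta_\zeta(y,o)+\beta_\eta(x,o)\le t_0\}\,dx\,dy=0.\]
Integrate against the derivative of $\exp(-ce^{t_0})$, where $c>0$. As the $\psi_i$ are arbitrary,
\[\int\exp\big(-c\,e^te^{\beta_\zeta(y,o)}e^{\beta_\eta(x,o)}\big)\,dw=0\qquad(x,y\in\Hn).\]
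In the hyperboloid model, $e^{\beta_\zeta(y,o)}$ is the linear form $\ell_\zeta(y)=y_0-\vec y\cdot\zeta$. Therefore $\int\exp(-e^t\ell_\zeta(y)\ell_\eta(x))\,dw=0$ for all $x,y$ in the open cone $\{y_0>|\vec y|\}\subset\R^{n+1}$.

Fix $x$. As a function of $y$, this is the Laplace transform of the image of $w$ under $(\zeta,\eta,t)\mapsto e^t\ell_\eta(x)(1,-\zeta)$. It vanishes on an open set, so that image is zero. Hence $\int f(\zeta)\exp(-e^t\ell_\eta(x))\,dw=0$ for every continuous $f$. Now let $x$ vary. The same argument shows that the $(\eta,t)$-marginal of $f(\zeta)w$ vanishes. Thus $w=0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{unique}.}
Let $\omega$ be a limit point and $0\le\psi\in C(\oX)$. By Lemma \ref{homog}, $\omega^\psi=\nu'\otimes\de e^{\de t}dt$ for a measure $\nu'$ on $\Lambda$. The invariance of $\omega^\psi$ says that $\nu'$ is conformal of dimension $\de$. By uniqueness, $\omega^\psi=c(\psi)\lambda$. Taking $\psi=1$ and using symmetry, we see that both marginals of $\omega_0$ equal $\nu$, so $c(\psi)=\nu(\psi)$. Hence $\omega_T\to\omega_\infty$, and Proposition \ref{transfer}(2) applies. \qed

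\section{Proof of Theorem \ref{sharp}}

We use the ball model with center $o$. A \emph{cap} is a closed round ball $D\subset\partial\Hn$ of angular radius $\vartheta<\pi/2$. Let $\widehat D$ be the closed half-space over $D$, and let $\rho_D$ be the reflection in its wall. Then $e^{-|\rho_D|}=\tan^2(\vartheta/2)$.

A \emph{family} $\cD$ is a finite or countable set of disjoint caps. Its reflections generate a free product $W(\cD)$ of groups of order two. Let $\de(\cD)$ and $N_\cD$ be the critical exponent and orbital function of $W(\cD)$, and put
\[P_\cD(s)=\sum_{e\ne w\in W(\cD)}e^{-s|w|}.\]
Our examples $\G$ are the subgroups of words of even length. They are torsion-free and have the same exponent and type as $W(\cD)$.

If a reduced word $w$ begins with $\rho_D$, then $wo\in\widehat D$, and deleting this letter does not increase $|w|$. The same is true of the last letter. So
\begin{equation}\label{letter}
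|w|\ge|\rho_D|\quad\text{for every letter $\rho_D$ of $w$.}
\end{equation}
In particular $W(\cD)$ is discrete, and adding caps with $|\rho_D|>R$ creates no new element with $|w|\le R$.

If $p,q$ subtend an angle at least $\alpha$ at $o$, the law of cosines gives
\begin{equation}\label{cos}
e^{-d(p,q)}\le20\alpha^{-2}e^{-d(o,p)-d(o,q)}.
\end{equation}
Thus $e^{-|ww'|}\le20\alpha^{-2}e^{-|w|-|w'|}$ if the caps of the last letter of $w$ and the first letter of $w'$ are $\alpha$ apart. Suppose every cap of $\cA$ is at least $\alpha$ from every cap of $\cB$, and let $c=(20\alpha^{-2})^s$. Summing over alternating products, we obtain
\begin{equation}\label{free}
P_{\cA\cup\cB}(s)-P_\cA(s)\le2(1+cP_\cA(s))^2P_\cB(s)\quad\text{if }c^2P_\cA(s)P_\cB(s)\le\tfrac12.
\end{equation}

The following fact is standard.

\begin{lemma}\label{cont}
For finite families of at least three caps, $\de(\cD)$ depends continuously on the caps, and $P_\cD(\de(\cD))=\infty$.
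\end{lemma}

\begin{proof}
Let $Z_k(s)$ be the sum of $e^{-s|w|}$ over reduced words with $k$ letters. By \eqref{cos}, and by inserting a separating letter,
\[Z_{k+l}\le e^{Cs}Z_kZ_l,\qquad Z_{k+l+1}\ge e^{-Cs}Z_kZ_l,\]
with $C$ locally uniform in $\cD$. So $p(s)=\lim k^{-1}\log Z_k(s)$ is both an infimum and a supremum of continuous functions of $(s,\cD)$, and is continuous. Also $Z_k\ge e^{-Cs+kp(s)}$. The segment $[o,wo]$ crosses $k$ uniformly separated walls, so $p$ decreases strictly from $p(0)>0$ to $-\infty$. Its zero is $\de(\cD)$, and both claims follow.
\end{proof}

The first part of the next lemma goes back to Beardon \cite{Be}.

\begin{lemma}\label{blocks}
\begin{enumerate}
\item There is a finite family $\cC$ with $\de_n:=\de(\cC)>(n-1)/2$.
\item Let $\cC_\tau$ be obtained from a finite family by multiplying all radii by $\tau\in(0,1]$. Then $P_{\cC_\tau}(s)\to0$ as $\tau\to0$, for each $s>0$. Hence every $s\in(0,\de_n]$ is the exponent of a finite family.
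\item Let $\cB$ be finite with $P_\cB(s)<\infty$. Any cap contains M\"obius images $g\cB$ with arbitrarily small radii and with $P_{g\cB}(s)$ arbitrarily small.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In $\R^{n-1}$ take the balls $D_i$ of radius $1/3$ centered at the points $c_i$ of $\{1,\dots,L\}^{n-1}$. For $z\in D_i$ and $j\ne i$ we have $|\rho_j'(z)|\ge(4|c_i-c_j|)^{-2}$. Moreover $\min_i\sum_{j\ne i}|c_i-c_j|^{-(n-1)}\to\infty$ as $L\to\infty$. So for some $L$ and some $s>(n-1)/2$, we have $\sum_{j\ne i}|\rho_j'(z)|^s\ge1$ for all $i$ and $z\in D_i$. By the chain rule, $\sum_w|w'(z_0)|^s=\infty$ for $z_0$ outside the balls. Since $|w'(z_0)|\asymp e^{-|w|}$, the exponent is at least $s$. A M\"obius map turns the balls into caps.

(2) Apply \eqref{cos} between consecutive letters, and then Lemma \ref{cont}.

(3) Let $g_ko$ tend to the center of the given cap, while $z_k=g_k^{-1}o$ tends to a boundary point outside the caps of $\cB$. Then $g_k\cB$ shrinks to that center. For large $k$ and $w\ne e$, the points $wz_k$ and $w^{-1}o$ lie in half-spaces over $\cB$. Two applications of \eqref{cos} give
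\[|g_kwg_k^{-1}|=d(z_k,wz_k)\ge2d(o,z_k)+|w|-C.\qedhere\]
\end{proof}

The condition $\de\le(n-1)/2$ enters in the next lemma. It leaves room on the sphere for very many generators of nearly equal length.

\begin{lemma}\label{burst}
Let $\cA$ be finite with $\de(\cA)<\de\le(n-1)/2$, let $U$ be a cap disjoint from those of $\cA$, and let $k\ge1$. There is $\e>0$ with the following property. For every large $T$ there is a finite family $\cB$ in $U$, with all $|\rho_D|\ge T$, such that $P_{\cA\cup\cB}(\de)<\infty$ and
\[N_{\cA\cup\cB}(t)\ge k\,N_{\cA\cup\cB}(t-1)\qquad\text{for }T+1\le t\le(1+\e)T.\]
\end{lemma}

\begin{proof}
Choose $\de(\cA)<s_0<s_1<s_2<\de$. Let $C_1=2(1+cP_\cA(\de))^2$ be the constant in \eqref{free} for $s=\de$ and caps inside $U$. Take an integer $K\ge\max\{2e^\de,k(1+4C_1e^\de)\}$. Then take $\e>0$ with $s_0(1+\e)<s_1$ and $s_1+\e\log K<s_2$. Put
\[M_j=\lceil e^{s_1T}\rceil K^j\quad(0\le j\le\e T),\qquad M=\sum_jM_j.\]
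For large $T$ we have $M\le e^{s_2T}$.

In the concentric cap of half the radius of $U$, choose $M$ points at mutual distances at least $d_0=c_UM^{-1/(n-1)}$. For each $j$, use $M_j$ of them as centers of caps with $|\rho_D|=T+j$. The radii are at most $2e^{-T/2}$, which is $o(d_0)$ because $s_2<(n-1)/2$. So these caps form a family $\cB$ in $U$.

Let $\alpha_{il}$ be the distance between the $i$-th and $l$-th caps. The $q$-th nearest cap to a given one is at distance at least a constant times $d_0q^{1/(n-1)}$. Since $2\de\le n-1$, we get $\sum_{l\ne i}\alpha_{il}^{-2\de}=O(M\log M)$. Thus, for large $T$ and all $i$,
\[\sum_{l\ne i}(20\alpha_{il}^{-2})^\de e^{-\de|\rho_l|}=O(Te^{(s_2-\de)T})\le\tfrac12.\]
Let $\cB_j$ consist of the caps with $|\rho_D|\le T+j$. Applying \eqref{cos} between consecutive letters,
\[P_{\cB_j}(\de)\le2\sum_{i\le j}M_ie^{-\de(T+i)}\le4M_je^{-\de(T+j)}.\]
In particular $P_\cB(\de)=O(e^{(s_2-\de)T})$. So \eqref{free} applies, and $P_{\cA\cup\cB}(\de)<\infty$.

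For $t$ in the stated range put $j=\lfloor t-T\rfloor\ge1$. Then $N_{\cA\cup\cB}(t)\ge M_j$. By \eqref{letter}, words with $|w|\le t-1$ use only $\cA\cup\cB_{j-1}$. Counting separately those that lie in $W(\cA)$, and using \eqref{free} for the others, we get
\[N_{\cA\cup\cB}(t-1)\le(1+P_\cA(s_0))e^{s_0t}+e^{\de(T+j)}C_1P_{\cB_{j-1}}(\de)\le(1+4C_1e^\de)M_{j-1}\]
for large $T$. This is at most $M_j/k$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{sharp}(1).}
Fix a sequence of disjoint caps; each step below takes place in a new one. Start with a family $\cA_0$ of three caps with $P_{\cA_0}(\de)<\infty$, and let $c_0=|\rho_D|$ for one of them. Put $R_0=0$. Suppose we have $R_{k-1}$ and a finite family $\cA_{k-1}$ with $\de(\cA_{k-1})<\de$.

First apply Lemma \ref{burst} with $T=T_k>R_{k-1}+k$, obtaining $\e_k$ and $\cB$. Put
\[R_k=(1+\e_k)T_k+c_0,\qquad I_k=[T_k+1+c_0,R_k].\]
As $\e_k$ does not depend on $T_k$, we can choose $T_k$ so that $I_k$ has length at least $\max\{1,\varrho(R_k)\}$.

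Next place a M\"obius image $\cC'$ of $\cC$ in a new cap, with all $|\rho_D|>R_k$. The exponent of $\cA_{k-1}\cup\cB\cup\cC'_\tau$ exceeds $\de$ at $\tau=1$. For small $\tau$ it is less than $\de$, by \eqref{free} and Lemmas \ref{cont} and \ref{blocks}. Let $\tau_*$ be the least $\tau$ at which it equals $\de$. There the series at $\de$ diverges. By Fatou's lemma, some $\tau<\tau_*$ gives a family $\cA_k$ with $\de(\cA_k)<\de$ and $P_{\cA_k}(\de)>k$.

Let $\cD=\bigcup\cA_k$, so that $P_\cD(\de)=\infty$. A weak limit $\nu'$ of the Patterson--Sullivan measures of the groups $W(\cA_k)$ is conformal for $W(\cD)$, of some dimension $0<\de'\le\de$. Lemma \ref{growth}, applied to $\nu'\otimes e^{\de't}dt$, shows that $\de(\cD)\le\de'$. Hence the even subgroup $\G$ has exponent $\de$ and is of divergence type.

By \eqref{letter}, $N_\cD=N_{\cA_{k-1}\cup\cB}$ on $[0,R_k]$. The orbital function $N$ of $\G$ satisfies $N(t)\le N_\cD(t)\le2N(t+c_0)$. Therefore
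\[N(t)\ge\tfrac k2\,N(t-1-c_0)\qquad(t\in I_k).\]
By Lemma \ref{doubling}, no sequence tending to infinity in $\bigcup I_k$ has $\sigma_{T,\xi}\to\nu$. So any set $E$ for which \eqref{eq:main} holds contains $I_k$ for all large $k$. Finally, by Theorem \ref{main} the only possible limit of $\sigma_{T,\xi}$ is $\nu$, so there is no limit. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{sharp}(2).}
Fix caps $V_0,V_1$ at distance $\alpha>0$, and put $c=(20\alpha^{-2})^\de$ and $\e=1/(4c)$. We build growing finite families $\cA^i$ in $V_i$, always with $P_{\cA^i}(\de)<\e$. By \eqref{free}, $P_{\cA^0\cup\cA^1}(\de)$ then stays bounded. Start with three tiny caps in each $V_i$, and $R_0=0$.

At stage $k$ let $i\equiv k\pmod2$. Choose $s>0$ in $(\de-1/k,\de)$ with $P_{\cA^{1-i}}(s)<\e$. By Lemma \ref{blocks} and \eqref{free}, we can add to $\cA^i$ a family of exponent $s$, with all $|\rho_D|>R_{k-1}$, while keeping $P_{\cA^i}(\de)<\e$. The resulting group $W_k=W(\cA^0\cup\cA^1)$ has exponent $s_k\in[s,\de)$.

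For $s'\in(s_k,\de)$, let $\Sigma_l$ be the sum of $e^{-s'|w|}$ over the words of $W_k$ that begin with a letter of $\cA^l$. Splitting off the initial block and using \eqref{cos} gives
\[\Sigma_{1-i}\le\e(1+c\Sigma_i)=\e+\Sigma_i/4.\]
As $s'\downarrow s_k$, we have $\Sigma_0+\Sigma_1\to\infty$, and the normalized sums $\sum e^{-s'|w|}[wo]$ converge to the Patterson--Sullivan measure of $W_k$. So this measure gives mass at most $1/5$ to $V_{1-i}$.

The even subgroup of $W_k$ is convex cocompact and has the same Patterson--Sullivan measure. By Roblin's equidistribution theorem \cite[Theorem 4.1.1]{Ro}, there is $T_k>R_{k-1}+k$ such that, for $T\ge T_k$, at most a quarter of its elements with $|\g|\le T$ have $\g o\in\widehat V_{1-i}$. Put $R_k=kT_k$.

Let $\cD$ be the union of all these families, and $\G$ the even subgroup of $W(\cD)$. Then $P_\cD(\de)<\infty$ and $\de(\cD)\ge\sup s_k=\de$. So $\G$ has exponent $\de$ and is of convergence type. Let $f\in C(\overline{\Hn})$ equal $l$ on $\widehat V_l$. By \eqref{letter} and Lemma \ref{xi}, for every $\xi$ and $T\in[T_k,kT_k]$,
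\[\sigma_{T,\xi}(f)\ge\tfrac34-o(1)\ \text{ if $k$ is odd},\qquad\sigma_{T,\xi}(f)\le\tfrac14+o(1)\ \text{ if $k$ is even}.\]
Each of these two unions of intervals has upper density one. So no set of density zero can be removed to make $\sigma_{T,\xi}$ converge. \qed

\end{document}
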